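# Integer programs with k equations in time linear in the largest subdeterminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\in\mathbb Z^{k\times n}$ have rank $k$ and largest $k\times k$ minor $\Delta$ in absolute value. Gribanov et al. solve $\min\{c^\top x: Ax=b,\ x\in\mathbb Z^n_{\ge0}\}$ in $C^{2k+o(k)}\Delta^2\log\Delta+\mathrm{poly}(\text{input})$ operations, where $C^2>26000$. We give a deterministic algorithm that uses $O(4.82^k\,n\,\Delta\log^{O(1)}(2\Delta))$ operations after preprocessing. In particular, their bound improves to $O(5^k\Delta^{1+\varepsilon})+\mathrm{poly}(\text{input})$ for every fixed $\varepsilon>0$. The algorithm replaces convolution by a walk through subvectors of an optimal solution. It also applies to programs in canonical form.

## 1. Introduction

We study

$$\min\{c^\top x:\ Ax=b,\ x\in\mathbb Z^n_{\ge 0}\},\tag{SF}$$

with integer data and $\operatorname{rank}A=k\ge1$. Let $\Delta$ be the largest absolute value of a $k\times k$ minor of $A$, and let $\Delta_1$ be the largest absolute value of an entry.

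### Previous results

Improving on Eisenbrand and Weismantel [2], Jansen and Rohwedder [3] solved (SF) in time $O(\sqrt k\,\Delta_1)^{2k}$, apart from preprocessing. In terms of $\Delta$, Cherniavskii et al. [4] obtained the main term $O(\log k)^{2k}\Delta^2/2^{\Omega(\sqrt{\log\Delta})}$.

The best bounds we know that are single-exponential in $k$ are due to Gribanov, Khayaleyev, Cherniavskii, Klimenko, Malyshev and Moiseev [1]. With $C=24e\sqrt{2\pi}\approx163.5$, they are

- $C^{2k+o(k)}\Delta^2\log\Delta+\mathrm{poly}(\text{input})$ for optimization;
- $C^{k+o(k)}\Delta\cdot\mathrm{poly}(\text{input})$ for feasibility.

Since then, Alman and Vassilevska Williams [5] have shown that $(\min,+)$-convolution has an exponent $\rho<2$. Zhou [6] obtained $\rho<1.9602$ with randomization. For fixed $k$ and $\varepsilon$, Chen, Mao and Zhang [7, 8] obtained the main term $O_{k,\varepsilon}(\Delta_1^{(\max\{\rho,3/2\}+\varepsilon)k})$, even with upper bounds on the variables.

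Bit-by-bit dynamic programs achieve exponent about $k$ on $\Delta_1$, but they pay a factor $n^k$; see [9]. For unbounded knapsack, where $k=1$, Chan and He [10] achieved time $n\Delta$ up to logarithmic factors.

### New results

We solve a slightly more general problem. Let $G$ be a finite abelian group, given as a product of cyclic groups, and let $g_1,\dots,g_n,g\in G$. Consider

$$\min\Big\{c^\top x:\ Ax=b,\ \sum_i x_ig_i=g,\ x\in\mathbb Z^n_{\ge0}\Big\},\qquad D:=\Delta\,|G|.\tag{P}$$

Problem (SF) is the case $|G|=1$, where $D=\Delta$.

Let $B$ bound $\log|G|$ and the bit length of each input number. We count arithmetic operations on numbers with $(k+B+\log n)^{O(1)}$ bits. Theorems 1 and 3 omit an additive preprocessing time of $n(k+B+\log n)^{O(1)}$.

**Theorem 1.**

(a) Problem (P) can be solved deterministically, without knowing $D$, in
$$O\big(4.82^k\cdot\min\{n,D\}\cdot D\cdot\log^{O(1)}(2D)\big)$$
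operations.

(b) If $D$ is given, (P) can also be solved deterministically in $O(3.46^k n^3D^2\log^{O(1)}(2D))$ operations.

**Corollary 2.**

(a) For every fixed $\varepsilon>0$, (SF) can be solved deterministically in $O(5^k\Delta^{1+\varepsilon})+\mathrm{poly}(\text{input})$ operations. The degree of the polynomial depends on $\varepsilon$.

(b) Let $\hat A\in\mathbb Z^{(n+k)\times n}$ have rank $n$ and largest $n\times n$ minor $\Delta$ in absolute value. Then $\max\{c^\top x:\hat Ax\le b,\ x\in\mathbb Z^n\}$ can be solved in time $4.82^k\Delta\cdot\mathrm{poly}(\text{input})$.

Thus our optimization bound is smaller than the feasibility bound of [1]. Corollary 2(b) includes the accelerated feasibility algorithm for canonical form that [1] leaves to future work. By Hadamard's inequality, Theorem 1(a) also solves (SF) in $n(4.82\sqrt k\,\Delta_1)^k$ operations, up to logarithmic factors.

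When $n$ is close to $\Delta$, fast convolution gives a further saving.

**Theorem 3.** Fix $\rho\in[1,2]$. Suppose that the $(\min,+)$-convolution of two arrays of length $\ell$, with $\beta$-bit or infinite entries, can be computed together with minimizing pairs in time $\ell^\rho(\beta+\log\ell)^{O(1)}$, with success probability at least $2/3$. Then (SF) can be solved with probability at least $2/3$ in time
$$O\big((4.82^k\Delta)^\rho\big)\cdot(B+\log n)^{O(1)}.$$

The hypothesis holds for some $\rho<1.9602$ by [6, Lemma 3.6], as stated in [8, §1.2]. This gives the main term $22^k\Delta^{1.9602}$. Compared with [8], the bound is in terms of $\Delta$, is single-exponential in $k$, and has neither the loss $\varepsilon$ nor the floor $3/2$. Unlike [7, 8], we do not treat upper bounds on the variables.

### Method and credit

We take the norm defined by the Löwner ellipsoid of the columns from [1]. We use the known fact that subvectors of a lexicographically optimal solution are again optimal. That fact underlies the support bound of Eisenbrand and Shmonin [11] and the witness propagation of Deng, Mao and Zhong [12]. The idea of staying near the segment from $0$ to $b$ comes from [2].

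Our algorithm stores one solution $y$ for each lattice point near $tb$, while $t$ increases from $0$ to $1$. It never combines two stored solutions, which is the step that costs $\Delta^2$ in [1, 3]. Instead it either changes one coordinate of $y$ by one, or rescales and rounds $y$. The main work is to show that a short sequence of these operations reaches the optimum while $Ay$ stays within distance $(1+o(1))\sqrt{k/2}$ of $tb$.

## 2. Preliminaries

Write $a_1,\dots,a_n$ for the columns of $A$, and $\mathbf e_i$ for the unit vectors. Vector inequalities and rounding are coordinatewise.

### 2.1 The norm and a lattice point count

We use the following result [1, §§2.5 and 3]. One can compute a nonsingular rational matrix $T$ such that the norm $\|v\|:=\|Tv\|_2$ and the number $V:=1/|\det T|$ satisfy

$$\|a_i\|\le1\quad\text{for all }i,\qquad \Delta\le V\le e^{2+k/2}\Delta.\tag{1}$$

The lower bound on $V$ is Hadamard's inequality. For the upper bound, the exact Löwner ellipsoid of $\{\pm a_i\}$ has $V^2=\det\sum_i\lambda_ia_ia_i^\top$ for some $\lambda\ge0$ with $\sum_i\lambda_i=k$. By Cauchy–Binet this is at most $\Delta^2k^k/k!\le e^k\Delta^2$. The factor $e^2$ allows for approximation.

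Put $\bar D=\lceil V|G|\rceil$ and $\vartheta(\tau)=\sum_{j\in\mathbb Z}e^{-2\pi^2\tau j^2}$.

**Lemma 4.** For all $v\in\mathbb R^k$ and $r,\tau>0$,
$$\#\{u\in\mathbb Z^k:\|u-v\|\le r\}\le e^{r^2/(2\tau)}\big(\sqrt{2\pi\tau}\,\vartheta(\tau)\big)^kV.$$

*Proof.* Say $a_1,\dots,a_k$ are independent. Their Gram–Schmidt lengths $\gamma_i$ in our norm are at most $1$. The lattice they generate has index $V\prod_i\gamma_i$ in $\mathbb Z^k$.

For $0<\gamma\le1$ and real $z$, Poisson summation gives
$$\sum_{m\in\mathbb Z}e^{-(\gamma m-z)^2/(2\tau)}=\frac{\sqrt{2\pi\tau}}{\gamma}\sum_{j\in\mathbb Z}e^{-2\pi^2\tau j^2/\gamma^2}\cos\frac{2\pi jz}{\gamma}\le\frac{\sqrt{2\pi\tau}\,\vartheta(\tau)}{\gamma}.$$

On a coset $\{u_0+\sum_im_ia_i\}$, the $i$-th Gram–Schmidt coordinate of $u-v$ is $\gamma_im_i$ plus a function of $m_{i+1},\dots,m_k$. Sum $e^{-\|u-v\|^2/(2\tau)}$ over $m_1$, then over $m_2$, and so on. The total on this coset is at most $(\sqrt{2\pi\tau}\,\vartheta(\tau))^k/\prod_i\gamma_i$. Now multiply by the number of cosets, and note that each point of the ball contributes at least $e^{-r^2/(2\tau)}$. ∎

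### 2.2 Preprocessing

Solve the linear program $\min\{c^\top x:Ax=b,\ x\ge0\}$. If it is infeasible, so is (P). If it is unbounded, a multiple of a rational improving ray shows that (P) is unbounded whenever it is feasible. In that case we replace $c$ by $0$ and decide feasibility.

Next replace $c$ by the reduced costs of an optimal dual vertex, scaled to integers. This preserves the order of the feasible solutions, and now $c\ge0$.

Among variables with the same pair $(a_i,g_i)$, keep only a cheapest one. An integer matrix of rank $k$ with $k$ rows and largest $k\times k$ minor $\Delta$ has $O(k^4\Delta)$ distinct columns [13]. Hence we may assume
$$n=O(k^4D).\tag{2}$$

We now apply the proximity argument of Cook et al. [14]. Let $x^*$ be an optimal solution of the linear program. If (P) is feasible, let $z$ be an optimal solution of (P) that is closest to $x^*$ in $\ell_1$.

Write $z-x^*=\sum_j\alpha_jf_j$ with at most $n$ terms. Here $\alpha_j\ge0$, and the $f_j$ are integer circuit vectors of $A$ that are sign-compatible with $z-x^*$. By Cramer's rule we can take $\|f_j\|_\infty\le\Delta$.

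Suppose that $\alpha_j\ge|G|$. Then $x^*+|G|f_j$ is feasible for the linear program, so $c^\top f_j\ge0$. Hence $z-|G|f_j$ is an optimal solution of (P) closer to $x^*$, a contradiction. Therefore $\|z-x^*\|_\infty\le nD\le n\bar D$.

Impose the lower bounds $\max\{0,\lceil x_i^*\rceil-n\bar D\}$ and translate them to zero. The resulting instance, if feasible, has an optimal solution of $\ell_1$-norm at most
$$U:=2n^2\bar D.$$
We keep the names $b$ and $g$ for its right-hand sides.

The dual linear program and the ellipsoid problem behind (1) have $O(k^2)$ variables and $n$ linear constraints. The ellipsoid method [15] therefore carries out the preprocessing in time $n(k+B+\log n)^{O(1)}$.

### 2.3 Canonical vectors

The *key* of $y\in\mathbb Z^n_{\ge0}$ is $(Ay,\sum_iy_ig_i)$. Order vectors lexicographically by $(c^\top y,\|y\|_1,y_1,\dots,y_n)$. This is a translation-invariant well-order, which we denote by $\prec$. A vector is *canonical* if it is the least vector with its key.

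Put
$$L=k+\lceil\log_2\bar D\rceil+1,\qquad s=5L^2.$$
By (1) and (2), $L=O(k+\log D)$ and $\log U=O(L)$.

**Lemma 5.** If $x$ is canonical, then every integer vector $y$ with $0\le y\le x$ is canonical. Moreover, $x$ has at most $s$ nonzero coordinates.

*Proof.* If $y'\prec y$ has the same key as $y$, then $x-y+y'\prec x$ has the same key as $x$. This proves the first claim.

Let $x$ have $\nu\ge1$ nonzero coordinates. Its $2^\nu$ binary subvectors $y$ are canonical, so they have distinct keys. They satisfy $\|Ay\|\le\nu$. Lemma 4 with $\tau=\nu^2$ gives $2^\nu\le2(3\nu)^k\bar D$. Since $\log_2(3\nu)\le2\sqrt\nu$, we get $\nu\le2L\sqrt\nu$, so $\nu\le4L^2$. ∎

## 3. The algorithm

### Parameters

Define
$$\kappa=\lceil k^{1/6}\rceil,\qquad r(m)=(1+\kappa^{-2})\sqrt{m/2}+2\kappa,$$
$$m_0=\frac{k+1}2,\qquad r_0=r(m_0),\qquad d_0=m_0+\kappa r_0,$$
$$r_*=\sqrt{r_0^2+(1+\kappa^{-2})k/4},\qquad m_1=d_0+\frac k2+\kappa r_*+1,\qquad r_1=\max\{r_*+1,\ r(m_1)\}.$$

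Since $\kappa\le k$ and $r_0\le4k$, we have $d_0\le5k^2\le s$. Up to additive errors $O(k^{2/3})$, the numbers $r_0^2,\ d_0,\ r_*^2,\ m_1$ equal $k/4,\ k/2,\ k/2,\ k$, respectively. Define $R>0$ by $R^2=\lceil(r_1+3)^2\rceil$. Then
$$R^2=k/2+O(k^{2/3}).\tag{3}$$

Finally, put
$$M=14s,\qquad \delta=\frac1{s(M+7)},\qquad W=\big\lceil(m_1+15s+2)\kappa^2(r_1+2)^2+d_0\big\rceil.$$

### The schedule

For $i=1,\dots,\lceil\log_2U\rceil$, divide each of the intervals $[2^{-i-1},2^{-i}]$ and $[1-2^{-i},1-2^{-i-1}]$ into $2/\delta$ equal parts. On these two intervals $t(1-t)\ge2^{-i-2}$. The endpoints $t_0<\dots<t_J$ of all the parts therefore satisfy
$$t_0\le\frac1U,\qquad 1-t_J\le\frac1U,\qquad t_{j+1}-t_j\le\delta\,t_j(1-t_j),\qquad J=O(L/\delta).\tag{4}$$

### Jumps

Let $t<t'$ be consecutive times, and let $y\in\mathbb Z^n_{\ge0}$ have at most $s$ nonzero coordinates. Put
$$\lambda=\frac{t'-t}{t},\qquad H=\{i:(1-t)y_i\ge M\},\qquad w=Ay-tb.$$
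Let $y_H$ agree with $y$ on $H$ and vanish elsewhere. The jump adds a rounding of $\lambda y_H$ to $y$.

First, use Gaussian elimination to find a vertex $q$ of
$$\{q:\ \lfloor\lambda y_H\rfloor\le q\le\lceil\lambda y_H\rceil,\ Aq=\lambda Ay_H\}.$$
It has at most $k$ fractional coordinates.

Consider rounding these coordinates independently up or down, to get an integer vector $h$ with $\mathbb Eh=q$. A coordinate with fractional part $f$ contributes $2f(1-f)$ to $\mu:=\mathbb E\|h-q\|_1$, so $\mu\le k/2$. The variance of $\|h-q\|_1$ is at most $k/4$. Also $\mathbb E\|w+A(h-q)\|^2\le\|w\|^2+k/4$. The method of conditional expectations thus finds a rounding $h$ with
$$\|w+A(h-q)\|^2+\kappa^{-2}\big(\|h-q\|_1-\mu\big)^2\le\|w\|^2+(1+\kappa^{-2})k/4.\tag{5}$$

Set $\operatorname{jump}_{t,t'}(y)=y+h$. This is a deterministic function of $y$, computable in $L^{O(1)}$ operations.

### Tables

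For each time $t\in\{t_0,\dots,t_J,1\}$ we build a table that holds at most one vector per key.

To *offer* an integer vector $y$ at time $t$, first check that
$$y\ge0,\qquad |\operatorname{supp}y|\le s,\qquad \|y\|_1\le U,\qquad \|Ay-tb\|\le R.$$
If these conditions hold, keep the $\prec$-smaller of $y$ and the vector, if any, already stored under its key.

A *round* offers $y+\mathbf e_i$ and $y-\mathbf e_i$ for every $i$ and every $y$ stored at the start of the round.

The algorithm is as follows.

1. Offer $0$ at time $t_0$.
2. For $j=0,\dots,J-1$: offer at time $t_{j+1}$ the vector $\operatorname{jump}_{t_j,t_{j+1}}(y)$ for every $y$ stored at time $t_j$. Then run $W$ rounds at time $t_{j+1}$.
3. Offer at time $1$ every vector stored at time $t_J$. Then run $W$ rounds at time $1$.
4. Return the vector stored at time $1$ under the key $(b,g)$. If there is none, report infeasibility.

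## 4. A short route to the optimum

Assume that (P) is feasible, and let $x$ be the canonical vector with key $(b,g)$. Then $x$ is optimal and $\|x\|_1\le U$. Write $[0,x]=\{p\in\mathbb R^n:0\le p\le x\}$.

A *walk* is a sequence of integer points of $[0,x]$ in which consecutive points differ by some $\pm\mathbf e_i$. A *pair* $(y,p)$ consists of an integer point $y$ and a real point $p$ of $[0,x]$. The point $p$ guides the walk and is used only in the analysis.

Define the potential
$$\Phi_m(y,p)=\Big(\|A(y-p)\|^2+\kappa^{-2}\big(\|y-p\|_1-m\big)_+^2\Big)^{1/2},$$
where $\alpha_+=\max\{\alpha,0\}$. Changing $m$ by at most $1$ changes $\Phi_m$ by at most $1$. By (1), moving $p$ by at most $1$ in $\ell_1$ changes $\Phi_m$ by at most $2$.

**Lemma 6 (descent).** Let $m\ge m_0$, let $z\in\mathbb Z^n$, and let $(y,p)$ be a pair. We can move $y$ along a walk of at most $\kappa^2\Phi_m(y,p)^2$ steps, changing $p$ within $[0,x]$ along the way, so that:

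- $Ap$ and $\|p-z\|_1$ stay fixed;
- $\Phi_m$ never increases;
- at the end, $\Phi_m\le r(m)$.

*Proof.* We alternate between changing $p$ and changing $y$.

*Changing $p$.* On the box $\prod_i[\lfloor p_i\rfloor,\lceil p_i\rceil]\subseteq[0,x]$, the functions $q\mapsto\|q-y\|_1$ and $q\mapsto\|q-z\|_1$ are affine, because $y$ and $z$ are integral. Intersect the box with the $k+1$ equations $Aq=Ap$ and $\|q-z\|_1=\|p-z\|_1$. Replace $p$ by a vertex of this polytope that minimizes $\|q-y\|_1$. The potential does not increase, and now $p$ has at most $k+1$ fractional coordinates. If $\Phi:=\Phi_m(y,p)\le r(m)$, stop.

*Changing $y$.* Otherwise put $w=A(y-p)$, $\eta_i=|y_i-p_i|$ and $d=\sum_i\eta_i>0$. Choose $i$ with probability $\eta_i/d$, and move $y_i$ by one in the direction of $p_i$. The new point $y'$ lies in $[0,x]$. Since $\mathbb E(y'-y)=-(y-p)/d$, (1) gives
$$\mathbb E\|A(y'-p)\|^2\le\Big(1-\frac2d\Big)\|w\|^2+1.\tag{6}$$

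Choosing $i$ changes $\|y-p\|_1$ by $\xi_i=\max\{1-2\eta_i,-1\}\in[-1,1]$. If $\eta_i$ is an integer, then $\eta_i\xi_i=-\eta_i$. In all cases $\eta_i\xi_i\le\frac12-\eta_i$, since $2(\eta_i-\frac12)^2\ge0$. At most $k+1$ of the $\eta_i$ are fractional, so
$$d\cdot\mathbb E\xi_i\le\frac{k+1}2-d\le m-d.$$

With $\zeta=(d-m)_+$, it follows that
$$\mathbb E(d+\xi_i-m)_+^2\le\mathbb E(\zeta+\xi_i)^2\le\Big(1-\frac2d\Big)\zeta^2+1.$$
Together with (6), this gives
$$\mathbb E\,\Phi_m(y',p)^2\le\Phi^2-\frac{2\Phi^2}d+1+\kappa^{-2}.$$

By definition of the potential, $d\le m+\kappa\Phi$. From $\Phi>r(m)$ we get
$$2\Phi^2\ge2r(m)\Phi\ge(1+\kappa^{-2})^2m+4\kappa\Phi\ge(1+2\kappa^{-2})(m+\kappa\Phi)\ge(1+2\kappa^{-2})d.$$
Hence some choice of $i$ lowers $\Phi^2$ by at least $\kappa^{-2}$. Take that step and repeat. ∎

Call a pair *good at time $t$* if
$$Ap=tb,\qquad \|p-tx\|_1\le3s,\qquad \Phi_{m_0}(y,p)\le r_0.$$
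A good pair satisfies
$$\|Ay-tb\|\le r_0,\qquad \|y-p\|_1\le d_0\le s,\qquad \|y-tx\|_1\le4s.\tag{7}$$

Call a pair *admissible at time $t$* if
$$\|Ap-tb\|\le1,\qquad \|p-tx\|_1\le4s,\qquad \|y-p\|_1\le m_1,\qquad \|A(y-p)\|\le r_1.$$

The next two lemmas show that a jump turns a good pair into an admissible one, and that a short walk makes it good again.

**Lemma 7 (jump).** Let $t<t'$ be consecutive times in the schedule, and let $(y,p)$ be good at time $t$. Put $y'=\operatorname{jump}_{t,t'}(y)$. Then there is a point $p'$ with $Ap'=t'b$ such that $(y',p')$ is an admissible pair at time $t'$. In particular, $y'\le x$.

*Proof.* Use the notation from the definition of the jump, and put $\theta=(t'-t)/(1-t)$. By (4), $\lambda\le\delta(1-t)$ and $\theta\le\delta$. Also $\theta(1-t)=\lambda t$. Define
$$p'=p+\theta(x-p)+(q-\lambda y_H).$$

The last bracket lies in $\ker A$, so $Ap'=t'b$. Moreover,
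$$p'-t'x=(1-\theta)(p-tx)+(q-\lambda y_H).$$
Since $|H|\le s$, this vector has $\ell_1$-norm at most $3s+s=4s$.

Let $f=p'-p-q$. Then $f=\lambda(tx-y)+\lambda(y-y_H)-\theta(p-tx)$. For $i\notin H$ we have $\lambda y_i\le\delta M$, and $y$ has at most $s$ nonzero coordinates. With (7), we obtain
$$\|f\|_1\le\delta(4s+sM+3s)=1.$$

*Both points lie in $[0,x]$.* For $i\notin H$, we have $y'_i=y_i$, and $p'_i$ is a convex combination of $p_i$ and $x_i$.

Let $i\in H$. Then $y'_i\ge0$, and $p'_i\ge p_i-1\ge y_i-s-1\ge0$ because $y_i\ge M$. Both $y'_i$ and $p'_i$ are at most $y_i+\delta(1-t)y_i+s+2$. On the other hand, (7) gives
$$x_i-y_i\ge(1-t)x_i-4s\ge(1-t)y_i-4s.$$
Therefore
$$x_i-\max\{y'_i,p'_i\}\ge(1-\delta)M-5s-2\ge0,$$
where we used $\delta\le1/2$ and $M\ge14s$.

*The two distance bounds.* We have $y'-p'=(y-p)+(h-q)-f$. Since $\|w\|\le r_0$, the right side of (5) is at most $r_*^2$. Consequently
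$$\|A(y'-p')\|\le r_*+1\le r_1,\qquad \|y'-p'\|_1\le d_0+\frac k2+\kappa r_*+1=m_1.\qquad∎$$

**Lemma 8 (recovery).** Let $(y,p)$ be admissible at time $t$.

(a) If $Ap=tb$, there is a walk from $y$ to the integer point of a pair that is good at time $t$.

(b) If $t=1$, there is a walk from $y$ to $x$.

In both cases the walk has at most $W$ steps, and each of its points $\tilde y$ satisfies $\|A\tilde y-tb\|\le R$.

*Proof.* Put $z=\lfloor tx\rfloor$ and $\sigma=\|tx-z\|_1\le s$. To *descend* means to apply Lemma 6 with this $z$ and the current value of $m$.

*Stage 1: lower $m$.* Start with $m=m_1$. Then $\Phi_m\le r_1$ by admissibility. Descend. Then lower $m$ to $m_0$ in $\lceil m_1-m_0\rceil$ decrements of size at most one, descending after each. The potential never exceeds $r_1+1$.

*Stage 2: move $p$ toward $tx$.* Keep $m=m_0$. While $\chi:=\|p-z\|_1>2\sigma$, move $p$ along the segment toward $tx$ by $\ell_1$-distance $\min\{1,\|p-tx\|_1\}$, and descend. The potential never exceeds $r_0+2$.

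If a move reaches $tx$, then $\chi=\sigma$ and the loop ends. Otherwise the move covers a fraction at least $1/(\chi+\sigma)$ of the segment. By convexity it lowers $\chi$ by at least $(\chi-\sigma)/(\chi+\sigma)\ge1/3$. Descents preserve $\chi$, and initially $\chi\le5s$. So there are at most $15s+1$ iterations. At the end,
$$\|p-tx\|_1\le3\sigma\le3s,\qquad \Phi_{m_0}(y,p)\le r_0.$$

Throughout both stages, $Ap$ stays on the segment between its initial value and $tb$. Hence $\|Ay-tb\|\le\Phi_m+1\le r_1+3\le R$. There are at most $m_1+15s+2$ descents, each with at most $\kappa^2(r_1+2)^2$ steps. The walk so far has at most $W-d_0$ steps. If $Ap=tb$ initially, this equation is preserved, and (a) follows.

For (b), we have $\sigma=0$, so Stage 2 ends with $p=x$, $\|x-y\|_1\le d_0$ and $\|Ay-b\|\le r_0$. Add the missing units one at a time. Let $d=\|x-y\|_1>0$ be the current distance.

- If $\|Ay-b\|^2\ge d/2$, then (6) with $p=x$ gives a step that does not increase $\|Ay-b\|$.
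- Otherwise any step leaves this norm at most $\sqrt{d_0/2}+1\le r_1$.

We reach $x$ within $d_0$ further steps. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Correctness.** If (P) is infeasible, no vector is ever stored under the key $(b,g)$.

Suppose that (P) is feasible. By Lemma 5, every integer point $y\in[0,x]$ is canonical and passes the support and $\ell_1$ checks. If such a point is offered at time $t$ and $\|Ay-tb\|\le R$, it is stored and never displaced. Hence, if the first point of a walk from Lemma 8 is stored, its last point is stored after $W$ rounds.

The pair $(0,t_0x)$ is good at time $t_0$, because $\|t_0x\|_1\le1$. By Lemmas 7 and 8(a) and induction, the table at each time $t_j$ contains the integer point of a good pair. A pair that is good at time $t_J$ is admissible at time $1$, by (7) and $\|(1-t_J)x\|_1\le1$. By Lemma 8(b), the last table contains $x$, and the algorithm returns it.

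**Theorem 1(a).** Apply Lemma 4 with $\tau=1/2$, and use (1) and (3). Every table has size at most
$$N=\big(e\sqrt\pi\,\vartheta(1/2)\big)^k\,2^{O(k^{2/3})}\,D.\tag{8}$$
Here $e\sqrt\pi<4.8181$ and $\vartheta(1/2)<1.00011$, so the base is less than $4.819$.

Store vectors sparsely, and keep each table in a balanced search tree. An offer or a jump then costs $L^{O(1)}$ operations. Both $J$ and $W$ are $L^{O(1)}$, so the total is $nNL^{O(1)}$. Now use (2) and $L=O(k+\log D)$. The gap between $4.819$ and $4.82$ absorbs all factors that are subexponential in $k$. ∎

**Theorem 1(b).** Use $D$ in place of $\bar D$ in the translation of §2.2, so that $U=2n^2D$. Take $M=\max\{14s,U+1\}$, and define $\delta$ and the schedule from this $M$ as before.

Every stored vector now has $H=\emptyset$, so $h=q=0$ in each jump. Lemma 7 therefore holds with the smaller parameters
$$m_1=d_0+1,\qquad r_1=\max\{r_0+1,\ r(m_1)\}.$$
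The rest of the correctness proof uses only $m_1\ge d_0$ and $r_1\ge r(m_1)$, which still hold.

Now $R^2=k/4+O(k^{2/3})$. Lemma 4 with $\tau=1/4$ replaces the base in (8) by
$$e\sqrt{\pi/2}\;\vartheta(1/4)<3.407\cdot1.0144<3.457.$$
The number of phases becomes $n^2DL^{O(1)}$, which gives the stated bound. ∎

**Corollary 2(a).** For $Z\ge1$ and $\eta>0$ we have $nZ\le Z^{1+\eta}+n^{1+1/\eta}$, as one sees by considering whether $n\le Z^\eta$. Take $Z=4.82^k\Delta\log^{O(1)}(2\Delta)$ and $\eta=\min\{\varepsilon/2,\,0.02\}$. Then use $4.82^{1.02}<5$. ∎

**Corollary 2(b).** We recall the reduction of [16]. Compute a Smith normal form $X\hat AY=\binom S0$, where $X$ and $Y$ are unimodular and $S$ is diagonal.

The feasible slack vectors $v=b-\hat Ax$ are exactly the nonnegative integer vectors with $X(b-v)\in S\mathbb Z^n\times\{0\}$. The objective is a rational affine function of $v$. This is an instance of (P), whose matrix $A$ consists of the last $k$ rows of $X$ and whose group is $\mathbb Z^n/S\mathbb Z^n$.

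The matrix $\hat AY$ is the product of the first $n$ columns of $X^{-1}$ with $S$. By Jacobi's identity for complementary minors, the maximal minors of those columns agree, up to sign, with the maximal minors of $A$. Thus the parameter $D$ of the new instance equals the largest absolute $n\times n$ minor of $\hat A$. Apply Theorem 1(a). ∎

## 6. Proof of Theorem 3

We run the algorithm of Theorem 1(a), but implement each round by convolution.

**Breaking ties with short numbers.** We use the isolation technique [17]. Choose $\omega_1,\dots,\omega_n$ independently and uniformly from $\{1,\dots,10nU\}$. Consider the solutions of (SF) that minimize $(c^\top x,\|x\|_1)$ lexicographically. Their entries lie in $\{0,\dots,U\}$.

Fix all weights except $\omega_i$. The minimum of $\omega^\top x$ over these solutions is a concave piecewise linear function of $\omega_i$ with at most $U$ breakpoints. Two minimizers can differ in coordinate $i$ only at a breakpoint. By a union bound over $i$, the minimizer $x$ is unique with probability at least $9/10$. Assume that it is.

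Insert $\omega^\top y$ as the third criterion of $\prec$. The preceding sections are unaffected. The exchange argument of Lemma 5 shows that every integer $y\in[0,x]$ uniquely minimizes $(c^\top y,\|y\|_1,\omega^\top y)$ among vectors with its key. On nonnegative vectors of $\ell_1$-norm at most $U+1$, the order of these triples is given by the single cost vector
$$c'=K^2c+K\mathbf 1+\omega,\qquad K=10nU(U+1)+1.$$
Its entries have $(k+B)^{O(1)}$ bits.

**One round.** Each stored vector $y$ has at most $s$ nonnegative neighbours $y-\mathbf e_i$. We offer these directly.

For additions, let $\mathcal S$ be the set of integer points within distance $R+1$ of $tb$. It contains $A(y+\mathbf e_i)$ for every stored $y$ and every $i$. Lemma 4 gives a computable integer bound $N'\ge|\mathcal S|$ of the form (8). Choose a prime $\ell\in(4N',8N']$ and a uniformly random homomorphism $\varphi:\mathbb Z^k\to\mathbb Z/\ell\mathbb Z$.

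Distinct points of $\mathcal S$ are not congruent modulo $\ell$. Otherwise the segment between them would contain $\ell+1$ points of $\mathcal S$. Hence a fixed $u\in\mathcal S$ shares its hash value with another point of $\mathcal S$ with probability at most $N'/\ell<1/4$.

Form the arrays
$$F[j]=\min\{c'^\top y:\ y\text{ stored},\ \varphi(Ay)=j\},\qquad E[j]=\min\{c'_i:\ \varphi(a_i)=j\},$$
and remember the minimizers. One ordinary $(\min,+)$-convolution gives their cyclic convolution with minimizing pairs. For each finite entry, offer the corresponding vector $y+\mathbf e_i$.

**Success probability.** Once $\omega$ is chosen, fix the route to $x$ constructed in Sections 4 and 5. Each round has to realize at most one step of it.

Suppose this step goes from a stored vector $y$ to $y+\mathbf e_i\le x$, and put $u=A(y+\mathbf e_i)$. With probability at least $\frac34\cdot\frac23=\frac12$, the point $u$ has no hash collision in $\mathcal S$ and the convolution is correct. In that event, the vector produced at index $\varphi(u)$ has image $u$ and cost at most $c'^\top(y+\mathbf e_i)$. By uniqueness, it equals $y+\mathbf e_i$.

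Repeat the hashing and convolution $O(\log(JW))$ times per round. Then all required steps succeed with probability at least $9/10$, so the overall success probability exceeds $2/3$. An infeasible instance is always reported correctly.

There are $L^{O(1)}$ convolutions of length $O(N')$, and the remaining work is $(N'+n)L^{O(1)}$ operations. Since $L=(k+B)^{O(1)}$, equations (2) and (8) give the claimed time. ∎

## References

1. D. Gribanov, T. Khayaleyev, M. Cherniavskii, M. Klimenko, D. Malyshev, S. Moiseev. Algorithms for standard-form ILP problems via Komlós' discrepancy setting (refined $2^{O(k)}$-analysis). arXiv:2604.09806, 2026.
2. F. Eisenbrand, R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. *ACM Trans. Algorithms* 16(1), 2019.
3. K. Jansen, L. Rohwedder. On integer programming, discrepancy, and convolution. *Math. Oper. Res.* 48, 2023.
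4. M. Cherniavskii, D. Gribanov, D. Malyshev, P. Pardalos. Delta-modular ILP problems of bounded codimension, discrepancy, and convolution (extended version). Bound as quoted in [1].
5. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
6. H. Zhou. Bounded knapsack in truly subquadratic time. arXiv:2611.15792, 2026.
7. L. Chen, Y. Mao, G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
8. L. Chen, Y. Mao, G. Zhang. Bounded integer programming via min-plus convolution (also titled *Even faster algorithms for bounded integer programming*). arXiv:2611.24386, 2026.
9. D. Dadush, A. Dürr, T. Hamm, J. Schmidt, K. Węgrzycki. A simple algorithm for counting solutions to integer programs. arXiv:2610.19200, 2026.
10. T. M. Chan, Q. He. More on change-making and related problems. *J. Comput. Syst. Sci.* 124, 2022.
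11. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34, 2006.
12. M. Deng, X. Mao, Z. Zhong. On problems related to unbounded SubsetSum: a unified combinatorial approach. SODA 2023.
13. G. Averkov, M. Schymura. On the maximal number of columns of a Δ-modular integer matrix: bounds and computations. arXiv:2111.06294.
14. W. Cook, A. M. H. Gerards, A. Schrijver, É. Tardos. Sensitivity theorems in integer linear programming. *Math. Program.* 34, 1986.
15. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
16. D. Gribanov, I. Shumilov, D. Malyshev, P. Pardalos. On Δ-modular integer linear problems in the canonical form and equivalent problems. *J. Global Optim.* 88, 2024.
17. A. Klivans, D. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.
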